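\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title[On abundance in numerical codimension two]{On abundance in numerical codimension two in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

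\begin{abstract}
Let $X$ be a smooth projective non-uniruled $n$-fold over an algebraically closed field of characteristic $p>42$, with $K_X$ nef of numerical dimension $\nu\ge n-2$. We show that $\kappa(X)=\nu$ as soon as $K_X$ is semi-ample on one pluricanonical divisor. The proof rests on a criterion for moving a nef divisor, valid in every dimension and every positive characteristic, which uses no bigness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. Our main result is the following.

\begin{thm}\label{t-main}
Assume $p>42$. Let $X$ be a smooth projective $n$-fold which is not uniruled. Let $L$ be a divisor such that $K_X$ and $L-K_X$ are nef and $\nu(L)\ge n-2$. Assume that $L|_D$ is semi-ample for some $D\in|mL|$, $m>0$. Then $\kappa(L)=\nu(L)$. If moreover $\nu(L)\le 2$, then $L$ is semi-ample.
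\end{thm}

The two main cases are $L=K_X$, and a nef divisor on a variety with $K_X\equiv0$. The divisor $D$ may be non-reduced and arbitrarily singular. The bound on $p$ is used once, to quote abundance for threefolds.

Keel's theorem \cite{Keel99} reduces the semi-ampleness of a nef line bundle to its exceptional locus. It is the basis of the base point free theorem for big divisors on threefolds \cite{Xu15,Birkar16}, but it says nothing when the line bundle is not big. Without bigness, the results are mainly in dimension three: the base point free theorem is in \cite{BW17}, and abundance was recently completed for $p>42$ in \cite{BWX26} (see also \cite{Du26}). In characteristic zero, abundance is now available in all dimensions \cite{OpenAI26,HJL26}. There the passage from a divisor to the ambient variety is an extension theorem in the style of \cite{DHP13}, whose proof does not apply in characteristic $p$. Theorem \ref{t-main} supplies this passage in every dimension, when the expected Iitaka fibres are curves or surfaces.

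The passage fails for general nef divisors: Totaro found a curve of genus two on a surface over $\overline{\mathbb F}_p$, with torsion normal bundle, no multiple of which moves \cite{Totaro09}. Our second result bounds such failures. Let $D\ne0$ be an effective divisor with $D|_D$ semi-ample, and put $\nu=\nu(D)$. A multiple of $D|_D$ defines a morphism $D\to\PP^{\nu-1}$. A connected component of its generic fibre, divided by its multiplicity, will be called a \emph{leaf}. The \emph{growth} of a leaf measures how fast iterated extensions of powers of its normal bundle can grow (Definition \ref{d-growth}). It is at most $1$ for a curve of genus one, and at most $g$ for an abelian variety of dimension $g$.

\begin{thm}\label{t-crit}
Let $p>0$ be arbitrary. Let $D\neq 0$ be an effective divisor on a smooth projective $n$-fold, with $D|_D$ semi-ample and $\nu=\nu(D)<n$. Assume that some leaf has growth at most $\gamma$, where $\gamma\ge1$ is an integer. Then there are at least $\nu-\gamma+1$ algebraically independent rational functions whose polar divisors $B$ satisfy $B\cdot D^\nu\equiv0$. If $\gamma=1$, then $\kappa(D)=\nu$.
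\end{thm}

This is false in characteristic zero, as Atiyah's ruled surface over an elliptic curve shows.

Here is the idea of the proof. For $A$ ample, the sections of $A+JD$ map a twisted trivial bundle to a Frobenius push-forward of $\OO_X(A)$. We enlarge the source along the leaf while keeping the map regular. A Wronskian shows that the average enlargement is at most $O(J)$. The growth bound lets us gain $\delta J$, for a fixed $\delta>0$, before the bundle becomes too complicated on the leaf. Pulling back by Frobenius keeps the gain and makes the bundle simple again. So we can gain $\delta J$ any number of times, which is a contradiction.

Evaluating sections in a Frobenius push-forward and estimating a determinant is an idea from \cite{OpenAI26}; a version with ordinary jets is in \cite{HJL26}. The use of Frobenius to control thickenings of a divisor goes back to \cite{Keel99,Totaro09}. The arguments of Section \ref{ss-der} adapt the differentiation technique of \cite{Faltings91,EKL95}.

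For fourfolds, abundance for threefolds can provide the hypothesis on $D$.

\begin{cor}\label{c-four}
Assume $p>42$. Let $X$ be a smooth projective non-uniruled fourfold. Let $G$ be a normal prime divisor, nef of numerical dimension two, such that $(X,G)$ is log canonical and $K_X\sim_\QQ aG$ with $a\ge0$. Then $G$ is semi-ample.
\end{cor}

These results fall short of the abundance conjecture. In Theorem \ref{t-main}, the existence of $D$ and the semi-ampleness of $L|_D$ are assumed, and the range $\nu(L)<n-2$ is not treated.

Section \ref{s-pre} collects facts on nef divisors and on differentiating sections. Theorem \ref{t-crit} is proved in Section \ref{s-move}, and Theorem \ref{t-main} in Section \ref{s-proof}.

\bigskip
\noindent{\bf Notation and Conventions}: For a nef divisor $L$ on a projective $n$-fold, $\nu(L)$ is the integer such that $(L+tA)^n$ has order $t^{n-\nu(L)}$ as $t\to0$. Here $A$ is any nef and big divisor. Uniruled includes inseparably uniruled. The absolute Frobenius is $F$. For a ring $R$ and a power $q$ of $p$, $R^q$ is the subring of $q$-th powers. The letter $C$ denotes a positive constant which may change from line to line.

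\section{Preliminary}\label{s-pre}

We use the following results, which hold in characteristic $p$.
\begin{itemize}
\item Siu's inequality \cite[2.2.15]{Laz04}: if $M,H$ are nef on an $n$-fold and $M^n>nM^{n-1}\cdot H$, then $M-H$ is big.
\item Fujita vanishing \cite[1.4.35]{Laz04}: Serre vanishing is uniform under nef twists.
\item Keel's theorem \cite[0.2, 1.4]{Keel99}: a nef line bundle is semi-ample if it is so on its exceptional locus, and semi-ampleness descends under finite universal homeomorphisms.
\end{itemize}

\subsection{Basic facts}

\begin{lem}\label{l-nu}
Let $f:X\to Y$ be a surjective morphism of projective varieties of dimensions $n$ and $m$, and let $H$ be the pull-back of an ample divisor. Let $L$ be nef on $X$, of numerical dimension $\nu$ on $X$ and $\nu_0$ on the generic fibre.
\begin{enumerate}
\item $\nu(L+H)=\nu_0+m$.
\item Assume $\nu<n$ and $H\cdot L^\nu\cdot A^{n-\nu-1}=0$ for a nef and big $A$. Then $cL-H$ is pseudo-effective for some $c>0$, and $\nu_0=\nu-m$.
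\end{enumerate}
\end{lem}

\begin{proof}
(1) The inequality $\ge$ is clear. Put $M=L+H+tA$ with $A$ ample and $0<t\le1$. If $m>0$, there is $s$ independent of $t$ such that $M-sH$ is not big. So $M^n\le nsM^{n-1}\cdot H$. Repeating this on the components of a general member of a multiple of $H$ gives $M^n\le CM^{n-m}\cdot H^m=O(t^{n-m-\nu_0})$.

(2) For $M=L+tA$ we have $M^{n-1}\cdot H=O(t^{n-\nu})=O(M^n)$. So $cM-H$ is big for some $c$ independent of $t$, and $cL-H$ is pseudo-effective. Comparing volumes gives $\nu(L+H)=\nu$. Now apply (1).
\end{proof}

\begin{defn}
Let $L$ be nef on a normal projective $n$-fold $X$, with $\nu=\nu(L)<n$, and let $A$ be ample. A rational function $w$ is \emph{vertical} if its polar divisor satisfies $(w)_\infty\cdot L^\nu\cdot A^{n-\nu-1}=0$. Vertical functions form a field. Its transcendence degree over $k$ is denoted by $\tau(L)$.

A \emph{general subvariety} of $X$ is a subvariety of $X_\Omega$, for some algebraically closed $\Omega\supset k$, which dominates $X$.
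\end{defn}

\begin{lem}\label{l-vert}
Keep this notation.
\begin{enumerate}
\item Let $w_1,\dots,w_m$ be algebraically independent vertical functions, and $X_1$ the normalized graph of $X\dashrightarrow(\PP^1)^m$. Then $L$ has numerical dimension $\nu-m$ on the generic fibre of $X_1\to(\PP^1)^m$. If $X$ is smooth, $cL-\sum(w_i)_\infty$ is pseudo-effective for some $c$.
\item If a general subvariety $Z$ of codimension $m$ satisfies $\nu(L|_Z)\le\nu-m$, then $\tau(L)\ge m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is Lemma \ref{l-nu}(2) on $X_1$.

For (2), spread $Z$ out to a flat covering family, and cut the base by general hyperplanes. We get a normal projective $X_1$, a generically finite surjection $\pi:X_1\to X$, and a surjection $X_1\to Y$ with $\dim Y=m$ and $\nu_0\le\nu-m$. By Lemma \ref{l-nu}(1), $\nu(\pi^*L+H)\le\nu$, so $H\cdot\pi^*(L^\nu\cdot A^{n-\nu-1})=0$. Hence the characteristic polynomial over $k(X)$ of any function on $Y$ has vertical coefficients. So $k(Y)$ is algebraic over the field of vertical functions.
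\end{proof}

An effective Cartier divisor $D$ with $D|_D$ semi-ample is nef. This situation descends along fibrations.

\begin{lem}\label{l-desc}
Let $X$ be normal and projective, and $D$ an effective Cartier divisor with $D|_D$ semi-ample. Let $X\dashrightarrow Y$ be dominant, with $k(Y)$ algebraically closed in $k(X)$. Assume that $D$ is numerically trivial on the generic fibre of its graph. After changing $Y$ birationally, there are a birational morphism $\pi:X'\to X$ and an equidimensional morphism $f:X'\to Y$ of normal projective varieties such that
$$\pi^*D=f^*D_Y.$$
Here $D_Y$ is an effective $\QQ$-Cartier $\QQ$-divisor which is semi-ample on its support.
\end{lem}

\begin{proof}
Choose $f$ by flattening and normalizing. The nef effective divisor $\pi^*D$ misses the generic fibre, and the fibres are connected. By Zariski's lemma it is a rational multiple of the fibre over each point of codimension one. So $\pi^*D=f^*D_Y$ as Weil $\QQ$-divisors. Locally on $Y$, a relative complete intersection in $X'$ is finite over $Y$. Taking norms shows that $D_Y$ is $\QQ$-Cartier.

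Finally, $f^{-1}(\Supp D_Y)\to\Supp D_Y$ has connected fibres. The finite part of its Stein factorization is thus a universal homeomorphism, and semi-ampleness descends.
\end{proof}

\begin{cor}\label{c-tau}
Let $X$ be normal and projective, and $D$ an effective Cartier divisor with $D|_D$ semi-ample. If $D$ is big or $\tau(D)=\nu(D)$, then $\kappa(D)=\nu(D)$. If in addition $\nu(D)\le2$, then $D$ is semi-ample.
\end{cor}

\begin{proof}
By Lemmas \ref{l-vert}(1) and \ref{l-desc}, we may assume that $D$ is big. This gives the first statement. If $\dim X\le2$, the exceptional locus consists of curves of degree zero. Each of its connected components is contained in $D$ or disjoint from $D$. So Keel's theorem applies.
\end{proof}

\subsection{Differentiating sections}\label{ss-der}

Let $x_1,\dots,x_n$ be a separating transcendence basis of a function field $K$. The Hasse derivatives $\partial^\alpha$ are the coefficients of the Taylor homomorphism $K\to K[[T]]$, $x_i\mapsto x_i+T_i$. If $q$ is a power of $p$ and all $\alpha_i<q$, then $\partial^\alpha$ is $K^q$-linear.

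\begin{lem}\label{l-hasse}
Let $v$ be a divisorial valuation of $K$. There is a constant $C$ such that for all $f\in K$:
\begin{enumerate}
\item $v(\partial^\alpha f)\ge v(f)-C|\alpha|$ for all $\alpha$;
\item if $f=\sum_{0\le\beta_i<q}a_\beta^qx^\beta$, then $v(a_\beta^q)\ge v(f)-Cq$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\OO$ be the valuation ring, $z$ a uniformizer, and $y$ \'etale coordinates on $\OO$. The Taylor homomorphism for $y$ maps $\OO$ to $\OO[[Y]]$. The substitution $T=x(y+Y)-x(y)$ has invertible linear part over $K$. After rescaling $Y$ by a high power of $z$, the formal inverse function theorem gives $Y_i\in z\OO[[T/z^C]]$. So the Taylor homomorphism for $x$ maps $\OO$ to $\OO[[T/z^C]]$, and $z$ to $z$ times a unit. This proves (1). Then (2) follows from
\[a_\beta^q=\sum_{\beta_i\le\alpha_i<q}\binom\alpha\beta(-x)^{\alpha-\beta}\partial^\alpha f.\qedhere\]
\end{proof}

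In the next three lemmas, $X$ is a normal projective $n$-fold, $x$ is a smooth closed point, $A$ is ample and $L$ is a nef Cartier divisor.

\begin{lem}\label{l-diff}
There is a constant $C$ with the following property. Let $G\sim_\QQ aA+bL$ be effective, $V$ a subvariety through $x$, and $\theta\ge\mult_VG$ a rational number. Then there is an effective $G'\sim_\QQ G+C\theta A$ with $V\not\subset\Supp G'$ and $\mult_xG'\ge\mult_xG-\theta$.
\end{lem}

\begin{proof}
Represent $A$ and $L$ by divisors missing $x$. Choose a member $B$ of a multiple of $A$ which misses $x$, contains their supports, and whose complement has \'etale coordinates. Write $mG=\operatorname{div}f+m(aA+bL)$. Some $\partial^\alpha f$ with $|\alpha|\le m\theta$ does not vanish on $V$. By Lemma \ref{l-hasse}, the divisor $\frac1m\operatorname{div}\partial^\alpha f+aA+bL+C\theta B$ is effective, and it has the required properties.
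\end{proof}

\begin{lem}\label{l-zero}
Assume that for some $s>0$ and infinitely many $J$, a nonzero section of $A+JL$ vanishes to order at least $sJ$ at $x$. Then there is a subvariety $V\subsetneq X$ through $x$ with $\nu(L|_V)\le\nu(L)-\operatorname{codim}V$.
\end{lem}

\begin{proof}
For rational $t>0$ and $0<\sigma<s$, let $\mathcal D(t,\sigma)$ be the set of effective $G\sim_\QQ L+tA$ with $\mult_xG\ge\sigma$. It is nonempty. Let $B(t,\sigma)$ be the intersection of the supports of its members. This set grows as $t$ decreases or $\sigma$ increases. So we can choose $\sigma<\sigma'$ for which $\max_t\dim_xB(t,\cdot)$ takes the same value $d<n$. Fix $t$ and a $d$-dimensional component $V$ of $B(t,\sigma)$ through $x$.

Let $t'\le t/2$. Then $V$ is a component of $B(t',\sigma')$. By Lemma \ref{l-diff} there is $\theta>0$, independent of $t'$, such that all members of $\mathcal D(t',\sigma')$ have multiplicity at least $\theta$ along $V$. We can choose $n-d$ members whose intersection has $V$ as a component. The refined B\'ezout inequality \cite[12.3.1]{Fulton98} gives
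$$\theta^{n-d}(L+t'A)^d\cdot V\le(L+t'A)^n.$$
Letting $t'\to0$, we get $d-\nu(L|_V)\ge n-\nu(L)$.
\end{proof}

\begin{lem}\label{l-sesh}
Assume that $L\sim D\ge0$ with $x\notin D$, and that $L\cdot V>0$ for every curve $V$ through $x$. Then the Seshadri constant $\varepsilon(A+JL;x)$ tends to infinity with $J$.
\end{lem}

\begin{proof}
Suppose it is less than $b$ for all $J$. Let $B_J$ be the intersection of the supports of all effective $G\sim_\QQ A+JL$ with $\mult_xG\ge b$. Each $B_J$ contains a curve through $x$, and the closed subsets $B_J\setminus D$ of $X\setminus D$ decrease. So one curve $V$ through $x$ lies in all $B_J$. By Lemma \ref{l-diff} there is $\theta>0$, independent of $J$, with the following property. A section of $m(\frac12A+JL)$ of order at least $m(b+\theta)$ at $x$ has order at least $m\theta$ along $V$.

The first condition has codimension at most $Cm^n$. To bound the codimension of the second, multiply two kinds of sections. The first are sections of $m(\frac14A+JL)$ which are independent on $V$. The second are sections of $\frac m4A$ which are monomials of degree less than $m\theta$ in parameters transverse to $V$; there are at least $C^{-1}m^{n-1}$ of them. The products have independent initial forms along $V$. So for large and divisible $m$, the codimension is at least $C^{-1}m^n(\frac14A+JL)\cdot V$. The constants do not depend on $J$, hence $L\cdot V=0$, a contradiction.
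\end{proof}

\section{Moving a divisor with leaves of small growth}\label{s-move}

In this section $p>0$ is arbitrary. Let $X$ be a normal projective $n$-fold, and $D\ne0$ an effective Cartier divisor with $D|_D$ semi-ample. Put $\nu=\nu(D)$ and $g=n-\nu$, and assume $g\ge1$.

\subsection{Leaves and their growth}

Since $\nu(D|_D)=\nu-1$, we get a surjective morphism $\phi:D\to\PP^{\nu-1}$ from $\nu$ general sections of a multiple of $D|_D$. Put $k_0=k(\PP^{\nu-1})$. Fix a connected component of the generic fibre of $\phi$, and \emph{assume that $X$ is regular at all of its points}.

Let $X_0\subset X$ be the set of points which specialize to a point of this component, with the restricted structure sheaf. Coherent sheaves on $X_0$ are germs of coherent sheaves along the component. On $X_0$ write $D=e_0S$, where the coefficients of $S$ are coprime integers. We call the scheme $S$ a \emph{leaf}. It is connected, Gorenstein, and projective of pure dimension $g$ over $k_0$, with $\omega_S\cong\OO_S(K_X+S)$. Its normal bundle $N=\OO_S(S)$ is torsion.

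A prime divisor $B\not\subset D$ which meets $S$ satisfies $B\cdot D^\nu\cdot A^{g-1}>0$, because $B\cap D$ dominates $\PP^{\nu-1}$. So on $X_0$, vertical functions have poles only along $S$.

The next lemma is Mumford's argument for curves of canonical type \cite{Mumford69}.

\begin{lem}\label{l-mum}
A nonzero section of a numerically trivial line bundle $M$ on $S$ vanishes nowhere. In particular $k_1=H^0(S,\OO_S)$ is a field.
\end{lem}

\begin{proof}
On divisors of $X_0$ supported on $S$, consider the form $(G,G')=G\cdot G'\cdot A^{g-1}$, computed over $k_0$. By Zariski's lemma it is negative semi-definite, with kernel $\mathbb ZS$. Let $S_1\le S$ be the largest divisor on which the section vanishes, and put $S_2=S-S_1\ne0$. We get a section of $M(-S_1)|_{S_2}$ which is nonzero on every component. So $(S_1,S_1)=-(S_1,S_2)\ge0$, and $S_1=0$. A nonzero section of a numerically trivial line bundle on an integral projective scheme has no zeros.
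\end{proof}

Call a coherent sheaf $W$ on $X_0$ \emph{unipotent} if it has a finite filtration whose quotients are direct sums of powers of $N$. Let $\ell(W)$ be the least number of steps of such a filtration. By Lemma \ref{l-mum}, a nonzero map $N^i\to N^j$ is an isomorphism. By induction on filtrations, kernels and cokernels of maps between unipotent sheaves are unipotent. So these sheaves form an abelian category whose simple objects are the $N^j$, and $\ell$ is the Loewy length in it. In particular, $\ell$ does not increase when we pass to a subquotient in this category. A unipotent $\OO_S$-module is a vector bundle on $S$.

\begin{defn}\label{d-growth}
For an $\OO_S$-module $W$ put $s(W)=\sum_M\dim_{k_1}\Hom(M,W)$, where $M$ runs over the finite subgroup of $\operatorname{Pic}S$ generated by $N$. The leaf $S$ has \emph{growth at most $\gamma$} if there is $C$ such that
$$\rk W\le C\,\ell(W)^\gamma\,s(W)$$
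for all unipotent vector bundles $W$ on $S$.
\end{defn}

\begin{prop}\label{p-growth}
The leaf $S$ has growth at most $g$ in each of the following cases:
\begin{enumerate}
\item $g=1$ and $\chi(\OO_S)\ge0$;
\item $g=2$, $\omega_S\equiv0$ and $\chi(\OO_S)\ge0$;
\item $S$ is an abelian variety.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma\subset\operatorname{Pic}S$ be generated by $N$, and in case (2) also by $\omega_S$. Put $R^i=\bigoplus_{M\in\Gamma}H^i(S,M)$. We count dimensions over $\overline{k_1}$, where the tensor products of the $M$ can be identified coherently, so that $R^\bullet$ is a ring.

Let $W$ be a unipotent bundle with socle series $W_1\subset W_2\subset\cdots$. Put $Q_i=\bigoplus_M\Hom(M,W_i/W_{i-1})$. The connecting map $Q_{i+1}\to R^1\otimes Q_i$ is injective, by the definition of the socle series. Two successive connecting maps compose to zero in $R^2\otimes Q_{i-1}$. So $Q_{i+1}$ embeds in $B_i\otimes Q_1$, where $B_i\subset(R^1)^{\otimes i}$ consists of the tensors killed by the cup product of each pair of adjacent factors. Thus
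$$\rk W\le s(W)\sum_{i<\ell(W)}\dim B_i.$$

In case (1), $h^1(M)\le h^0(M)$ for all $M\in\Gamma$. By Lemma \ref{l-mum}, $\dim R^1\le1$, so $\dim B_i\le1$. In case (3), $R^\bullet$ is an exterior algebra on $g$ generators, and $B_i$ consists of the symmetric tensors.

In case (2), Lemma \ref{l-mum} and Serre duality give $\dim R^0=\dim R^2=1$. As $h^1(M)\le h^0(M)+h^2(M)$, we have $\dim R^1\le2$, and we may assume equality. The pairing $R^1\times R^1\to R^2$ is perfect. In a basis containing an isotropic vector, $B_i$ is dual to the degree $i$ part of
$$\overline{k_1}\langle x,y\rangle/(ax^2+bxy+cyx),\qquad bc\ne0.$$
This part is spanned by the monomials $x^jy^{i-j}$. So $\dim B_i\le i+1$.
\end{proof}

\subsection{The criterion}

Together with Corollary \ref{c-tau}, the following result implies Theorem \ref{t-crit}.

\begin{thm}\label{t-move}
If $S$ has growth at most $\gamma$, with $\gamma\ge1$, then $\tau(D)>\nu-\gamma$.
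\end{thm}

\begin{proof}
Put $m=\tau(D)$ and $r=\nu-m$, and assume $r\ge\gamma$. Let $K=k(X)$ and let $\xi$ be a generic point of $S$. Write $\OO=\OO_{X,\xi}$, with valuation $v$ and uniformizer $z$. Choose algebraically independent vertical functions $w_1,\dots,w_m$. After inverting some of them, we may assume $w_i\in\OO$.

Below, $J$, $q$ and $\lambda$ are powers of $p$. No constant depends on them, or on the number $\delta$ of Step 3.

\medskip\noindent\emph{Step 1: a space of sections.}
Choose a power $q_0$ of $p$ such that, for $u_i=w_i^{1/q_0}$, the field $K'=K(u)$ is separable over $k(u)$. Choose a separating transcendence basis $x_1,\dots,x_{n-m}$ of $K'/k(u)$. Then $(u,x)$ is one for $K'/k$. We write $\partial^\alpha$ for the Hasse derivatives in the variables $x$ only. The valuation $v$ extends uniquely to $K'$.

Let $\Omega=\overline{K'}$, and let $o\in X(\Omega)$ be the tautological point. Let $Z\subset X_\Omega$ be the closure of the reduced component through $o$ of the fibre of $(w_1,\dots,w_m)$. It is smooth at $o$, and the Taylor coefficients on $Z$ at $o$ of a function $f\in K$ are the $\partial^\alpha f$. By Lemma \ref{l-vert}(1), $\nu(D|_Z)=r$.

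So $D$ is big on some $r$-dimensional subvariety of $Z$. Applying Fujita vanishing to its ideal, we find an effective ample $A$, not containing $\xi$, with the following property. For $J\gg0$ there is a subspace
$$H\subset H^0(X,A+JD)\subset K,\qquad h=\dim H\ge C^{-1}J^r,$$
such that $H\otimes\Omega$ injects into $H^0(Z,A+JD)$.

Nonzero sections of $(A+JD)|_Z$ vanish at $o$ to order $o(J)$. Otherwise Lemma \ref{l-zero}, applied to the normalization of $Z$, and Lemma \ref{l-vert}(2) would give $\tau(D)>m$. Hence, for a basis $f_1,\dots,f_h$ of $H$, there are multi-indices $\alpha_1,\dots,\alpha_h$ with
\begin{equation}\label{e-wr}
\mathrm{Wr}=\det(\partial^{\alpha_j}f_i)\ne0,\qquad\max_j|\alpha_j|=o(J).
\end{equation}
On the normalization of $X$ in $K'$, the $\partial^\alpha$ preserve regular functions outside a fixed divisor. By Lemma \ref{l-hasse}, the polar divisor of $\mathrm{Wr}$ has degree at most $ChJ$. Its divisor of zeros has the same degree, so
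\begin{equation}\label{e-vwr}
v(\mathrm{Wr})\le ChJ.
\end{equation}

\medskip\noindent\emph{Step 2: lattices and an upper bound.}
For $q=p^e\ge q_0$ put
$$K_q=K^q(w)=K'^q(w),\qquad\OO_q=\OO\cap K_q,\qquad n_q=[K_q:K^q].$$
The monomials $w^\beta=u^{q_0\beta}$ with $\beta_i<q/q_0$ form a basis of $K_q$ over $K'^q$. So $n_q\ge(q/q_0)^m$. If $f=\sum a_\beta^qw^\beta\in\OO_q$, then $v(a_\beta)\ge-C$ by Lemma \ref{l-hasse}(2). The valuation ring of $K'$ is finite over $\OO$, so a fixed power of $z$ multiplies all $a_\beta$ into $\OO[u]$. Thus there is an integer $C$ with
\begin{equation}\label{e-cond}
z^{Cq}\OO_q\subset\OO^q[w].
\end{equation}

A \emph{$q$-lattice} is a vector bundle $\cV$ on $X_0$ with $\cV|_S$ unipotent, together with an additive map $\psi:\cV\otimes K\to H\otimes_kK_q$, such that:
\begin{enumerate}
\item[(a)] $\psi(fa)=f^q\psi(a)$ for $f\in K$;
\item[(b)] the image of $\psi$ spans $H\otimes_kK$ over $K$;
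\item[(c)] if $\mu:H\otimes K_q\to K$ is multiplication, then $\mu\psi(\cV)\subset\OO_{X_0}(A)$.
\end{enumerate}
So $\mu\psi$ is an $\OO_{X_0}$-linear map $\cV\to E_q:=F^e_*\OO_{X_0}(A)$. Choose elements $a_i=\sum_jf_j\otimes c_{ij}$ of $\psi(\cV_\xi)$ which form a basis of its $\OO$-span, and define
$$d(\cV)=-\frac1hv(\det c_{ij}).$$
This is the index of $H\otimes\OO$ in that span, divided by $h$.

Assume $\max|\alpha_j|<q\le J$. Then the $\partial^{\alpha_j}$ are $K_q$-linear, so
$$\det(c_{ij})\cdot\mathrm{Wr}=\det(\partial^{\alpha_j}\mu(a_i)).$$
As $\mu(a_i)\in\OO$, the right side has valuation at least $-Chq$. By \eqref{e-vwr}, there is a constant $C_1$ such that every such $q$-lattice satisfies
\begin{equation}\label{e-upper}
d(\cV)\le C_1J.
\end{equation}

\medskip\noindent\emph{Step 3: enlarging a lattice.}

\begin{claim}
There are $\delta>0$ and a power $\lambda_0$ of $p$ with the following property. Let $\lambda\ge\lambda_0$ and $q=J/\lambda^2\ge q_0$. For every $q\lambda$-lattice $\cV$ with $\ell(\cV|_S)\le\lambda$, there is a $q$-lattice $\cV'$ with
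$$\ell(\cV'|_S)\le\lambda^2,\qquad d(\cV')\ge d(\cV)+\delta J/4.$$
\end{claim}

We take $\delta\le1/4$ to be a negative power of $p$, to be fixed below, and $\lambda_0\ge1/\delta$. Then $c=\delta\lambda^2$ is a multiple of $\lambda$.

Let $\Phi$ be the $\lambda$-th power Frobenius. Then $\Phi^*\cV$ is a $q$-lattice, via $f\otimes a\mapsto f^q\psi(a)$, and $d(\Phi^*\cV)=d(\cV)$. Fix $b$ with $\sum(w_i)_\infty\le bS$ on $X_0$, and put
$$\cW_0=\bigoplus_{0\le\beta_i<q}(\Phi^*\cV)(-bS),\qquad\psi((a_\beta))=\sum w^\beta\psi(a_\beta).$$
This is a $q$-lattice with $d(\cW_0)\ge d(\cV)-Cq$, and $\psi(\cW_{0,\xi})$ is an $\OO^q[w]$-module.

The role of Frobenius is the following estimate:
\begin{equation}\label{e-loewy}
\ell\big(\cW_0(cS)/\cW_0(-cS)\big)\le4c.
\end{equation}
To prove it, consider the vector bundle $\cP=\Phi^*(\cV|_S)$ on the thickening $\lambda S$. It has a filtration by subbundles $\cP_a$, with at most $\lambda$ steps, whose quotients are sums of line bundles $\OO_{\lambda S}(j\lambda S)$. Let $I$ be the ideal of $S$. The subsheaves $\sum_{a-j\le i}I^j\cP_a$ filter $\cP$, and their successive quotients are
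$$\bigoplus_{a-j=i,\ 0\le j<\lambda}(\cP_a/\cP_{a-1})|_S\otimes N^{-j}.$$
So $\ell(\cP)\le2\lambda$. The sheaf in \eqref{e-loewy} is an extension of $2c/\lambda$ sheaves, each a direct sum of twists of $\cP$ by multiples of $S$. This proves \eqref{e-loewy}.

We now define $q$-lattices $\cW_0\subset\cW_1\subset\dots\subset\cW_c$ with the same map $\psi$. Given $\cW_i$, let $\cK_i\subset\cW_i|_S$ be the largest unipotent subsheaf which maps to zero in $E_q|_S$. Put $U_i=(\cW_i|_S)/\cK_i$ and
$$\cW_{i+1}=\ker\big(\cW_i(S)\to U_i\otimes N\big).$$
This is an elementary transform, so it is locally free. It maps into $E_q$ by the choice of $\cK_i$. Its restriction to $S$ is an extension of $\cK_i\otimes N$ by $U_i$. So $\cW_{i+1}$ is a $q$-lattice. For $i\le c$, the bundle $\cW_i|_S$ is a subquotient, in the category of unipotent sheaves, of the sheaf in \eqref{e-loewy}. Hence
$$\ell(\cW_i|_S)\le4c\le\lambda^2.$$

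Next we bound the rank of $U_i$. By the maximality of $\cK_i$, no nonzero map $N^j\to U_i$ vanishes in $E_q|_S$. So $s(U_i)\le s(E_q|_S)$. The sheaf $E_q|_S=F^e_*\OO_{qS}(A)$ is an extension of the $q$ sheaves $F^e_*(\OO_S(A)\otimes N^{-j})$, $0\le j<q$. Since $N$ is torsion and $[k_0:k_0^q]=q^{\nu-1}$, each of them has $s\le Cq^{\nu-1}$. The growth hypothesis and $\gamma\le r$ now give
$$\rk U_i\le\rho:=Cc^rq^\nu.$$
On the other hand, $hn_q\ge C^{-1}J^rq^m=C^{-1}\lambda^{2r}q^\nu$. So $\rho\le C\delta^rhn_q$. As $r\ge1$, we can fix $\delta$ such that
\begin{equation}\label{e-rho}
\rho\le hn_q/2.
\end{equation}

It remains to estimate $d(\cW_c)$. Let $\sigma=v(S)\ge1$. The quotient $\cW_0(cS)/\cW_c$ has length at most $c\sigma\rho$ at $\xi$. Let $\Lambda\subset\Lambda'$ be the $\OO_q$-spans of $\psi(\cW_{c,\xi})$ and $\psi(\cW_0(cS)_\xi)$. They have rank $hn_q$ over the discrete valuation ring $\OO^q$, whose uniformizer is $z^q$. Since $\psi(\cW_0(cS)_\xi)$ is an $\OO^q[w]$-module, it contains $z^{Cq}\Lambda'$ by \eqref{e-cond}. So
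$$\operatorname{length}_{\OO^q}(\Lambda'/\Lambda)\le c\sigma\rho+Chn_q.$$
For $0\ne f\in\OO_q$, the $\OO^q$-module $\OO_q/f$ has length $n_qv(f)/q$. Hence the index of $\OO\Lambda$ in $\OO\Lambda'$ is $q/n_q$ times the length above. Using \eqref{e-rho} and $qc=\delta J$, we get
$$d(\cW_c)\ge d(\cW_0)+qc\sigma-\frac{q\,c\sigma\rho}{hn_q}-Cq\ge d(\cV)+\frac{\delta J}2-\frac{CJ}{\lambda^2}.$$
For $\lambda_0$ large, $\cV'=\cW_c$ proves the claim.

\medskip\noindent\emph{Step 4: conclusion.}
Put $\lambda_{i+1}=\lambda_i^2$. Choose $M$ with $M\delta/4>C_1+v(D)$. By \eqref{e-wr}, we can choose $J$ so large that $J/\lambda_M$ exceeds $q_0$ and all $|\alpha_j|$. The bundle $\cV_0=\OO_{X_0}(-\lambda_0D)^{\oplus h}$, with $\psi((a_i))=\sum f_i\otimes a_i^{J/\lambda_0}$, is a $(J/\lambda_0)$-lattice. It has $\ell(\cV_0|_S)=1$ and $d(\cV_0)=-v(D)J$. Applying the claim $M$ times, we get a $(J/\lambda_M)$-lattice with $d>C_1J$. This contradicts \eqref{e-upper}.
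\end{proof}

\section{Proof}\label{s-proof}

We first treat one-dimensional leaves. Here we allow singularities, since the result will also be applied to the base of a fibration.

\begin{prop}\label{p-one}
Let $p>0$ be arbitrary. Let $X$ be a normal projective $n$-fold, $n\ge2$, and $D$ an effective Cartier divisor with $D|_D$ semi-ample. If $\nu(D)=n-1$ and $K_X\cdot D^{n-1}\le0$, then $\tau(D)=n-1$.
\end{prop}

\begin{proof}
The points of the generic fibre of $\phi:D\to\PP^{n-2}$ have codimension at most two in $X$, so only finitely many are singular. We resolve these two-dimensional local rings by a blow-up of $X$ \cite{Lipman78}. This does not change $\tau(D)$ or $K_X\cdot D^{n-1}$. So we may assume that $X$ is regular along the generic fibre.

By adjunction, $K_X\cdot D^{n-1}$ is a negative multiple of the Euler characteristic of that fibre. A component $e_0S$ has Euler characteristic $e_0\chi(\OO_S)$. So some leaf has $\chi(\OO_S)\ge0$, and Proposition \ref{p-growth} and Theorem \ref{t-move} apply.
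\end{proof}

For two-dimensional leaves, the sign of the Euler characteristic needs an argument.

\begin{prop}\label{p-chi}
Let $X$ be a smooth projective $n$-fold, and $D$ an effective nef divisor with $\nu=\nu(D)=n-2$ and $K_X\cdot D^\nu\equiv0$. Assume that some point $x\notin D$ lies on no curve $V$ with $D\cdot V=0$. Then $\chi_0:=\operatorname{td}_2(X)\cdot D^\nu\ge0$.
\end{prop}

\begin{proof}
Fix a very ample $A$ and a negative power $t$ of $p$. By Lemma \ref{l-sesh}, there is $J$, divisible by $1/t$, with $\varepsilon(A+JD;x)>n/t$. So for large $q=p^e$, the divisor $tq(A+JD)$ separates $nq$-jets at $x$. Put $E=F^e_*\OO_X(tqA)$, a vector bundle of rank $R=q^n$. Then $E(tJD)$ is generated by global sections at $x$.

Take slopes with respect to $A\cdot D^\nu$. Let $\mu^+$ and $\mu^-$ be the limits of the normalized maximal and minimal slopes of the Frobenius pull-backs of $E$. Since $D$ has slope zero, $\mu^-\ge0$. We have $E^\vee=F^e_*\OO_X((1-q)K_X-tqA)$. By Fujita vanishing and Castelnuovo--Mumford regularity, $E^\vee(CA)$ is globally generated for some $C$ independent of $t$ and $q$. So $\mu^+\le C$.

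For every divisor $M$ we have $\chi(E(M+jD))=\chi(tqA+qM+qjD)$. Comparing the coefficients of $j^\nu$ by Riemann--Roch gives
$$\mu(E)=tA^2\cdot D^\nu,\qquad\Delta(E)\cdot D^\nu=2R^2(1-q^{-2})\chi_0,$$
where $\Delta=c_1^2-2R\operatorname{ch}_2$. Langer's form of the Bogomolov inequality \cite[Theorem 5.1]{Langer04} says that
$$(A^2\cdot D^\nu)(\Delta(E)\cdot D^\nu)+R^2(\mu^+-\mu(E))(\mu(E)-\mu^-)\ge0.$$
Thus $\chi_0\ge-Ct$. Now let $t\to0$.
\end{proof}

We will use twice the following result of Tanaka \cite[Theorem 4.2]{Tanaka18}. Let $W$ be a normal projective variety over a field which is algebraically closed in the function field of $W$. Let $Z$ be the normalization of the reduced base change of $W$ to the algebraic closure. Then the pull-back of $K_W$ is linearly equivalent to $K_Z+G$, where $G\ge0$. If $W$ is not geometrically normal, one can take $G\ne0$.

\begin{proof}[Proof of Theorem \ref{t-main}]
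We may assume that $k$ is uncountable and $L=D\ne0$. Put $\nu=\nu(D)$ and fix an ample $A$. By Corollary \ref{c-tau}, we may assume $\nu<n$, and it suffices to show $\tau(D)=\nu$. As $K_X$ and $D-K_X$ are nef and $D^{\nu+1}\equiv0$, we have $K_X\cdot D^\nu\equiv0$. So the case $\nu=n-1$ is Proposition \ref{p-one}. From now on $\nu=n-2$.

Let $X\dashrightarrow Y$ be the nef reduction of $D$ (see \cite{BCE02} and \cite[Theorem 2.9]{CTX15}). It is proper over an open set, and $D$ is numerically trivial on its generic fibre. It contracts every $D$-trivial curve through a very general point. By Lemma \ref{l-nu}, $\dim Y\ge\nu$. If $\dim Y=\nu$, we are done by Lemma \ref{l-vert}(2). Two cases remain.

\medskip\noindent\emph{Case 1: $\dim Y=n-1$.}
The generic fibre is a regular projective curve whose canonical class has degree zero. If it were not smooth, it would be geometrically rational by Tanaka's theorem, and $X$ would be uniruled. So the map is separable, and its fibres define a $p$-closed foliation $\mathcal F\subset T_X$ of rank one.

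The canonical class of the normal variety $X/\mathcal F$ pulls back to $K_X+(p-1)K_{\mathcal F}$ \cite{Ekedahl87}. This variety is not uniruled. By \cite{MM86}, its canonical class has nonnegative degree on general complete intersections of ample divisors. Passing to the limit, we get $K_{\mathcal F}\cdot D^\nu\cdot A\ge0$.

Choose $\pi:X'\to X$, $f:X'\to Y$ and $D_Y$ as in Lemma \ref{l-desc}. Since $f$ is equidimensional and separable, pulling back top forms shows that $K_X-K_{\mathcal F}-\pi_*f^*K_Y$ is linearly equivalent to an effective divisor. If $a>0$ is the degree of $A$ on a general fibre, then
$$a\,K_Y\cdot D_Y^\nu\le(K_X-K_{\mathcal F})\cdot D^\nu\cdot A\le0.$$
So Proposition \ref{p-one} and Corollary \ref{c-tau} apply to a multiple of $D_Y$. This proves the theorem in this case.

\medskip\noindent\emph{Case 2: $\dim Y=n$.}
By Proposition \ref{p-chi}, $\chi_0\ge0$. The coefficient of $j^{\nu-1}$ in
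$$\chi(\OO_D(jD))=\chi(\OO_X(jD))-\chi(\OO_X((j-1)D))$$
is $\chi_0/(\nu-1)!$. It is also a positive multiple of the Euler characteristic of the generic fibre of $\phi$. So some leaf $S$ has $\chi(\OO_S)\ge0$. Since $K_X$ and $D-K_X$ are nef, $K_X|_S\equiv0$, and hence $\omega_S\equiv0$. By Proposition \ref{p-growth} and Theorem \ref{t-move},
$$\tau(D)\ge\nu-1.$$

Choose algebraically independent vertical functions $w_1,\dots,w_{\nu-1}$. Let $\pi:X_1\to X$ be the normalized graph of $X\dashrightarrow(\PP^1)^{\nu-1}$, and let $X_1\to Y_1$ be the Stein factorization. Let $Z$ be a log resolution \cite{CP08} of the normalized reduced geometric generic fibre, together with the pull-back of $D$. We keep the letters $D$ and $A$ for the pull-backs to $Z$. Then $Z$ is a smooth non-uniruled threefold, and $\nu(D|_Z)=1$ by Lemma \ref{l-vert}(1).

Put $B=\sum(w_i)_\infty$. The exceptional locus of $\pi$ lies over $B$, so $K_{X_1}\le\pi^*(K_X+bB)$ for some $b>0$. By Lemma \ref{l-vert}(1), $cD-K_X-bB$ is pseudo-effective for $c\gg0$. Tanaka's theorem therefore gives $K_Z\cdot D\cdot A\le cD^2\cdot A=0$ on $Z$. If $\Theta$ is the reduced support of $D$ on $Z$, we get
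\begin{equation}\label{e-three}
(K_Z+\Theta)\cdot D\cdot A\le0.
\end{equation}

By the minimal model program for threefolds \cite{HX15,Birkar16,BW17}, $K_Z$ is pseudo-effective. So $(Z,\Theta)$ has a log minimal model, on which the log canonical divisor is semi-ample by \cite[Theorems 1.1 and 2.1]{BWX26}. Here we use $p>42$. If this divisor were torsion, then $\Theta$ would be contracted, as $K_Z$ is pseudo-effective. This contradicts the negativity lemma, since $\Theta$ supports the nonzero nef divisor $D$.

Hence a multiple of $K_Z+\Theta$ moves in a pencil. By \eqref{e-three}, its moving components $M$ satisfy $M\cdot D\cdot A=0$. They give a general subvariety of $X$ of codimension $\nu$ on which $D$ is numerically trivial. So $\tau(D)=\nu$ by Lemma \ref{l-vert}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-four}]
By adjunction, $G$ is a log canonical threefold with $K_G\sim_\QQ(a+1)G|_G$ nef. So $G|_G$ is semi-ample by \cite[Theorem 1.1]{BWX26}. Apply Theorem \ref{t-main} to $L=D=bG$ for an integer $b>a$.
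\end{proof}

\begin{rem}
Theorem \ref{t-main} holds in every characteristic in which log canonical threefolds with pseudo-effective log canonical class have good minimal models. For $\nu(L)\le n-3$ the method meets two obstacles. Serre duality no longer bounds the growth of a leaf. And even for a leaf of growth $\gamma$, Theorem \ref{t-move} leaves fibres on which the numerical dimension may be as large as $\gamma-1$. We do not know how to overcome either.
\end{rem}

\end{document}
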